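\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.4cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\FFF{\mathfrak{F}}
\def\U{\mathcal{U}}
\def\OO{\mathcal{O}}
\def\T{\mathcal{T}}
\def\KK{\mathscr{K}}
\def\kk{\mathsf{k}}
\def\BB{\mathsf{B}}
\def\NN{\mathsf{N}}
\def\Amp{\mathsf{A}}
\def\bp{\mathbf{p}}
\def\bq{\mathbf{q}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\dd{\mathrm{d}}
\def\ep{\epsilon}
\def\inn{\mathrm{in}}
\def\out{\mathrm{out}}
\def\supp{\operatorname{supp}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}

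\title{Green's homotopies and the classical Regge growth conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove the classical Regge growth conjecture for local Lagrangian theories of finitely many bosonic fields in $d\geq 4$ dimensions: in a consistent theory, every tree-level four-point amplitude is $O(s^2)$ at fixed $t<0$. Gravity, Yang-Mills fields and interactions of any derivative order are allowed. Consistency refers to the classical field equations alone and means that (1)~perturbation theory is asymptotic to true solutions, (2)~the complexes obtained by linearizing at these solutions have retarded Green's homotopies and (3)~sources of high frequency do non-negative work. Neither a quantum completion nor a resummation of perturbation theory is assumed. It follows that, for $d\leq 6$, Einstein's four-graviton amplitude has no consistent polynomial correction.
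\end{abstract}

\tableofcontents

\section{Introduction and summary}
The classical Regge growth conjecture of Chowdhury, Gadde, Gopalka, Halder, Janagal and Minwalla \cite{CRG} asserts that the tree-level $2\to2$ amplitudes of a consistent classical theory grow at most like $s^2$ as $s\to\infty$ at fixed momentum transfer $t$. It has become a standard hypothesis in the classification of gravitational theories. For instance, it forbids polynomial corrections to Einstein's four-graviton amplitude in at most six dimensions \cite{CRG}, and it has been used to argue against isolated massive spin-$2$ particles \cite{KPQ}. The known arguments for it pass through a quantum theory or through a resummation of perturbation theory. In this paper it is derived from the classical field equations.

Such a derivation needs a notion of causal propagation that applies to an arbitrary Lagrangian. The linearized equations are degenerate in the presence of gauge symmetry or constraints, and for higher-derivative interactions no hyperbolic gauge fixing is available in general. We use the idea of Benini, Musante and Schenkel \cite{BMS} to replace the retarded Green's operator by a \emph{retarded Green's homotopy}, which contracts the whole complex of gauge parameters, fields and sources and respects causal futures. Its uniqueness up to homotopy is what makes the problem tractable. It allows us to compare the exact propagation on a background, for which there is no formula, with Feynman diagrams computed in the light-cone gauge of the free theory.

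The usual physical reasoning, see \cite{CEMZ}, sends a fast probe through a weak wave and combines three statements about its transmission coefficient.
\begin{enumerate}[label=(\arabic*)]
\item By causality, it is analytic in the upper half of the frequency plane.
\item By unitarity, it is bounded by one on the real axis.
\item Its phase is the tree amplitude divided by $s$.
\end{enumerate}
The weak point is item~(3). The conflict with items~(1) and~(2) occurs at frequencies where the tree term is no longer small, and there nothing controls the higher orders. We prove the following substitutes, for a background wave of strength $\ep$.
\begin{enumerate}[label=(\arabic*$'$)]
\item The background can be chosen so that the exact transmission kernel $\sigma_\ep$ advances signals by at most $O(\ep^2)$, see Proposition \ref{propo:exact}~(ii).
\item The probe can be chosen so that the free contribution to the work done by its source is negligible. Positivity of the work then becomes an inequality for $\sigma_\ep$ at high frequencies, see Proposition \ref{propo:exact}~(iii).
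\item As a distribution, $\sigma_\ep=\sigma_0+\ep\sigma_1+\ep^2\sigma_2+O(\ep^3)$, and the order of the singularity of $\sigma_2$ detects the Regge growth of the tree amplitude, see Propositions \ref{propo:born} and \ref{propo:exact}~(i).
\end{enumerate}
The expansion in item~(3$'$) holds only against smooth test functions. The test function needed in item~(2$'$) has a kink, but by item~(1$'$) the kernel sees only one side of the kink. This gives our main result, Theorem \ref{th:main}: \emph{in a consistent theory with an ordinary particle spectrum, all tree amplitudes are $O(s^2)$ at fixed $t<0$, for all polarizations.}

The conjecture leaves the word ``consistent'' undefined, and our meaning for it is Definition \ref{defi:consistent}. We treat finitely many tensor fields whose gauge symmetries are diffeomorphisms and Yang-Mills transformations. Fermions and infinite towers of fields, as in string theory, are not covered.

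The paper is organized as follows. Section \ref{sec:prelim} fixes conventions and recalls tree amplitudes and Green's homotopies. Section \ref{sec:consistent} defines consistent theories and states the main theorem. Section \ref{sec:sandwich} is perturbative: it constructs the backgrounds and the probes and relates $\sigma_2$ to the amplitude. Section \ref{sec:bound} studies the exact kernel, proves the theorem and applies it to gravitons.

\paragraph*{Relation to previous approaches:}
Chandorkar, Chowdhury, Kundu and Minwalla \cite{CCKM} obtained the bound for contact interactions from the chaos bound, using the AdS/CFT correspondence. H\"aring and Zhiboedov \cite{HZ} obtained a local version of the conjecture from dispersion relations in a unitary quantum theory, with $d>4$ in the presence of gravity. Constraints from time delays in shock waves go back to \cite{CEMZ} and were developed in \cite{BHJR,AKT,HL}. These rest on the eikonal form of item~(3). The theorem below needs none of these inputs, includes exchange diagrams and four-dimensional gravity, and bounds the amplitude at each fixed $t<0$. To our knowledge it is the first proof of the bound from properties of classical field equations.

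Several ingredients are borrowed. The interplay of causality and positivity in Section \ref{sec:bound} is a time-domain form of the dispersive arguments of \cite{Toll,AADNR}. The description of an amplitude at large complex momentum as a hard particle in a soft background appears in \cite{AK}. The probes are progressing waves in the sense of \cite{Lax}, and the language of moderate and negligible families is Colombeau's.

\section{\label{sec:prelim}Preliminaries}

\subsection{Conventions}
On $\bbR^d$, $d\geq4$, we use coordinates $y=(u,v,x)$ with $x\in\bbR^{d-2}$ and the metric $\eta=-2\,\dd u\,\dd v+\dd x^2$. The inertial time is $y^0=(u+v)/\sqrt2$. The momentum of a plane wave $e^{ip\cdot y}$ is written as
\begin{equation}
p=p_u\,\dd u-k\,\dd v+\bp\cdot\dd x\,,\qquad p^2=2kp_u+\bp^2\,.
\end{equation}
Thus $k=p\cdot\dd u$ is the symbol of $\kk:=i\partial_v$. Squares and dot products of complex vectors are bilinear. The boost $\BB_\lambda$ acts by $\dd v\mapsto\lambda\,\dd v$ and $\dd u\mapsto\lambda^{-1}\dd u$. We write $T_\tau$ for translation by $\tau$ in $v$, and $X*f:=\int X(\tau)\,T_\tau f\,\dd\tau$. For functions of one variable we set $X(\tau)=\frac1{2\pi}\int\widehat X(k)e^{-ik\tau}\dd k$, $\kk=i\partial_\tau$ and $\widetilde X(\tau)=\overline{X(-\tau)}$. The Heaviside function is $\theta$. The \emph{strip} is the region $0<u<1$.

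A family of numbers or smooth sections indexed by $\ep\to0$ is \emph{moderate} if each of its $C^j$-seminorms on compact sets is $O(|\ep|^{-N})$ for some $N$. It is \emph{negligible} if each of them is $O(|\ep|^N)$ for all $N$. We write $\approx$ for equality up to negligible terms. A Fourier transform $\widehat f_\ep$ is negligible on a set if the supremum of $(1+|p|)^j|\widehat f_\ep(p)|$ over that set is negligible for every $j$.

\subsection{Lagrangian theories and tree amplitudes}
A \emph{theory} is given by a finite collection $\Phi$ of real tensor fields and a Poincar\'e invariant action $S$. The Lagrangian is a smooth function of a finite jet of $\Phi$, and $\Phi=0$ is a solution. The fields may include the deviation of a metric from $\eta$, in which case $S$ is diffeomorphism invariant. They may include a Yang-Mills connection, in which case $S$ is gauge invariant. Let $R_\Phi$ be the generator of these symmetries, with $R_\Phi=0$ if there are none, and expand
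\begin{equation}
\mathcal{E}(\Phi):=-\delta S/\delta\Phi=P\Phi+\tfrac12V_3(\Phi,\Phi)+\tfrac16V_4(\Phi,\Phi,\Phi)+\cdots\,.
\end{equation}
Noether's identity reads $R_\Phi^*\,\mathcal E(\Phi)=0$. The linearization $P_\Phi$ of $\mathcal E$ is formally self-adjoint. If $\Phi$ is a solution, it is part of a complex $(\FFF,Q_\Phi)$ of differential operators
\begin{equation}\label{eqn:complex}
\FFF^{-1}\xrightarrow{\ R_\Phi\ }\FFF^0\xrightarrow{\ P_\Phi\ }\FFF^1\xrightarrow{\ R_\Phi^*\ }\FFF^2\,.
\end{equation}
We complexify all sections and pair $\FFF^n$ with $\FFF^{1-n}$ by $\langle f,a\rangle=\int\bar f\cdot a\,\dd y$. By a \emph{cocycle} we always mean one of degree $1$, that is, a conserved source. We put $R:=R_0$.

\begin{defi}\label{defi:spectrum}
The theory has an \emph{ordinary particle spectrum} if there are masses $m_1,\dots,m_r\geq0$ and matrices $\U,\OO,h,h'$, polynomial in $p$ and $k^{-1}$, such that $\U(\BB_\lambda p)=\BB_\lambda\,\U(p)$ and
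\begin{equation}\label{eqn:free}
P\,\U=\OO L\,,\qquad \OO\,\U^*+Ph+h'R^*=1\,,\qquad L:=\operatorname{diag}(p^2+m_a^2)\,.
\end{equation}
\end{defi}

This says that the free theory has a light-cone gauge propagator $\U L^{-1}\U^*+h$ whose residues are sums over polarizations of positive norm. The first identity implies $R^*\OO=0$ and $\OO(\BB_\lambda p)=\BB_\lambda\OO(p)$. By applying a complex Lorentz transformation, we may replace $k$ in the denominators by $n\cdot p$, for any complex null covector $n\neq0$.

\begin{ex}
For scalar fields, $\U=\OO=1$ and $h=0$. For Maxwell's equations, $\U=\OO$ has the columns $\dd x_i-k^{-1}\bp_i\,\dd u$, and $h=-k^{-2}\,\dd u\otimes\dd u$. In general \eqref{eqn:free} is what the familiar light-cone reduction produces, for instance for the Proca, Fierz-Pauli and linearized Einstein equations.
\end{ex}

Let $\psi_i=e_i\,e^{ip_i\cdot y}$, $i=1,\dots,4$, be solutions of $P\psi_i=0$ with complex momenta that sum to zero. Suppose that the sums $p_i+p_j$ are non-zero and off shell. By \eqref{eqn:free} there are plane waves $\psi_{ij}$ with $P\psi_{ij}=-V_3(\psi_i,\psi_j)$. The plane wave
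\begin{equation}\label{eqn:J}
V_4(\psi_1,\psi_2,\psi_3)+V_3(\psi_{12},\psi_3)+V_3(\psi_{13},\psi_2)+V_3(\psi_{23},\psi_1)=:\mathcal J\,e^{-ip_4\cdot y}
\end{equation}
is a cocycle, and the \emph{tree amplitude} is $\mathcal A:=-e_4\cdot\mathcal J$. It is invariant under complex Lorentz transformations. By the standard Ward identities it is independent of the choice of the $\psi_{ij}$ and vanishes if some $e_i$ is pure gauge, see e.g.\ \cite{MSW}.

\begin{defi}
A \emph{Regge family} is a family of such data with real momenta, indexed by $\lambda\to\infty$, with the following properties. The waves $\psi_1,\psi_2$ are fixed, $p_1$ and $-p_2$ are of positive frequency and $p_1+p_2=\bq\cdot\dd x\neq0$. The momentum $\BB_\lambda^{-1}p_3$ has a limit with $k\neq0$. The polarizations $\BB_\lambda^{-1}e_3$ and $\BB_\lambda^{-1}e_4$ are bounded.
\end{defi}

Here $t=-\bq^2<0$ is fixed and $s=-(p_1+p_3)^2$ is comparable to $\lambda$. This is the physical Regge limit with normalized polarizations, written in a frame where the target momenta are fixed.

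\subsection{Green's homotopies}
Let $\hat\eta$ be the flat metric whose light speed is twice that of $\eta$ in the frame of $y^0$, and let $\hat J^\pm$ be its causal future and past. A \emph{lens} $M$ is an open double cone of $\hat\eta$. Every metric $g$ that is uniformly close to $\eta$ has narrower cones than $\hat\eta$, hence is globally hyperbolic on $M$. Only such metrics will occur.

\begin{defi}
A \emph{retarded Green's homotopy} for \eqref{eqn:complex} on $(M,g)$ is a linear map $\Lambda$ of degree $-1$, from compactly supported sections to smooth sections, such that $Q_\Phi\Lambda+\Lambda Q_\Phi=\mathrm{id}$ and $\supp\Lambda f\subseteq J^+_g(\supp f)$.
\end{defi}

This is the strictly natural case of the notion in \cite[Sec.~3.1]{BMS}. It is the case provided by a Green's witness \cite[Sec.~4.1]{BMS}. A partition of unity extends $\Lambda$, with the same properties, to sections supported in $\hat J^+$ of a compact set. We need uniqueness up to homotopy in the following quantitative form.

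\begin{lem}\label{lem:unique}
Let $f$ be a compactly supported distributional section of degree $1$. Let $f'\in\FFF^1$ and $\psi\in\FFF^0$ be supported in $\hat J^+$ of a compact set. Then
\begin{equation}
\langle f,\Lambda f'\rangle-\langle f,\psi\rangle=\langle f,\Lambda(f'-P_\Phi\psi)\rangle-\langle R_\Phi^*f,\Lambda\psi\rangle\,.
\end{equation}
\end{lem}
\begin{proof}
Pair $f$ with $\psi=R_\Phi\Lambda\psi+\Lambda P_\Phi\psi$.
\end{proof}

Hence, if $f$ is nearly a cocycle, any approximate retarded solution $\psi$ computes $\langle f,\Lambda f'\rangle$. Its gauge does not matter.

\section{\label{sec:consistent}Consistent theories}

\subsection{Definition and main result}
A \emph{formal solution} is a series $\sum_{n\geq1}\ep^n\Phi_n$ of real smooth fields on $\bbR^d$ that solves $\mathcal E=0$ order by order. Let $\Gamma:=\{p:-p_0\geq|\vec p\,|/2\}$, where $p_0$ and $\vec p$ are the components of $p$ in the frame of $y^0$. This cone is a neighborhood of the non-zero causal momenta of positive frequency.

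\begin{defi}\label{defi:consistent}
A theory is \emph{consistent} if there is a metric $g(\Phi)$, given by a smooth function of a finite jet of $\Phi$ with $g(0)=\eta$, such that the following holds. For every formal solution and every lens $M$ there are real solutions $\Phi_\ep$ on $M$, for $0<|\ep|<\ep_0$, with these properties.
\begin{enumerate}[label=(C\arabic*)]
\item $\Phi_\ep$ is asymptotic to the formal solution, uniformly on $M$ with all derivatives.
\item The complexes $Q_\ep:=Q_{\Phi_\ep}$ have real retarded Green's homotopies $\Lambda_\ep$ with respect to $g_\ep:=g(\Phi_\ep)$, and these form an equicontinuous family.
\item Let $f_\ep$ be a moderate family of $Q_\ep$-cocycles supported in a fixed compact set. Suppose that, for some $\alpha>0$, $\widehat f_\ep$ is negligible outside $\Gamma\cap\{|p|\geq|\ep|^{-\alpha}\}$. Then
\begin{equation}
\NN_\ep(f_\ep):=\Im\langle f_\ep,\Lambda_\ep f_\ep\rangle
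\end{equation}
is bounded below by a negligible quantity.
\end{enumerate}
\end{defi}

\begin{rem}
Condition (C1) says that tree diagrams describe actual solutions. Condition (C2) is causality together with stability. Equicontinuity allows any finite loss of derivatives, and no differentiability in $\ep$ is assumed. The natural choice for $g(\Phi)$ is $\eta$, or the dynamical metric if there is one, but wider cones are permitted.

Condition (C3) is the absence of ghosts. For a source of nearly definite frequency, $\NN_\ep$ times the frequency is proportional to the work done on the field. The condition concerns only high frequencies, so infrared instabilities are allowed. It is also what a quantization would enforce. Indeed, two-point functions satisfy $2\NN_\ep=\omega_\ep^+-\omega_\ep^-$ with $\omega^\pm_\ep\geq0$, and a Hadamard condition that is uniform in $\ep$ makes $\omega_\ep^-$ negligible on the families in (C3).
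\end{rem}

\begin{theo}\label{th:main}
Consider a consistent theory in $d\geq4$ dimensions with an ordinary particle spectrum. Then $\mathcal A=O(s^2)$ along every Regge family.
\end{theo}

The next two examples illustrate the hypotheses and are not used in the proof.

\begin{ex}
Take the scalar Lagrangian $-\frac12(\partial\phi)^2+c\,(\partial\phi)^4$, with $g(\phi)$ its characteristic metric. Condition (C1) follows by summing the Cauchy data with Borel's lemma and solving a quasilinear wave equation with small data. Condition (C2) follows from energy estimates, and (C3) from the positivity of distinguished parametrices \cite[Sec.~6.6]{DH}. The amplitude is a non-zero multiple of $c\,(s^2+st+t^2)$, so the exponent $2$ cannot be lowered.
\end{ex}

\begin{ex}
For the Yang-Mills and Einstein equations, the Lorenz and de Donder gauges give Green's witnesses and hence the homotopies in (C2). Condition (C3) is a version, uniform in $\ep$, of the positivity modulo smoothing operators studied in \cite{GW,GMW}. We do not verify this uniformity here. The typical theory that (C2) is meant to exclude is Gauss-Bonnet gravity, whose characteristic cones split at first order in the curvature \cite{RTW}.
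\end{ex}

\subsection{Approximate cocycles}
Our sources will be conserved only up to negligible errors. Symmetries of the vacuum obstruct their correction to exact cocycles, but only in finitely many directions. We abbreviate $R_\ep:=R_{\Phi_\ep}$ and $P_\ep:=P_{\Phi_\ep}$.

\begin{lem}\label{lem:repair}
There is an integer $r_0$, depending only on $d$ and the gauge group, with the following property. Let $\Phi_\ep$ satisfy (C1) and let $B\subset M$ be a closed Euclidean ball. Then there are linear maps $\pi_\ep$, from sections of degree $1$ supported in $B$ to $\bbC^{r_0}$, such that every family $f_\ep$ with $R_\ep^*f_\ep\approx0$ and $\pi_\ep f_\ep=0$ differs by a negligible family from a family of $Q_\ep$-cocycles supported in $B$.
\end{lem}
\begin{proof}
We use Bogovskii's operator in the form proved in \cite{CM}. It is a pseudodifferential operator $\mathcal B_0$ of order $-1$ that preserves the property of being supported in $B$. It satisfies $\partial_\mu(\mathcal B_0\rho)^\mu=\rho-\rho_0\int\rho$, for a fixed smooth $\rho_0$ supported in $B$.

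Belinfante's symmetrization gives an analog for symmetric tensors. For a vector field $\rho^\nu$ put $t^{\mu\nu}=(\mathcal B_0\rho^\nu)^\mu$ and $S^{\kappa\mu\nu}=(\mathcal B_0t^{[\mu\nu]})^\kappa$. Then
\[
t^{\mu\nu}-\partial_\kappa\big(S^{\kappa\mu\nu}-S^{\mu\kappa\nu}-S^{\nu\kappa\mu}\big)
\]
has the same divergence as $t^{\mu\nu}$, and its antisymmetric part is $\rho_0\int t^{[\mu\nu]}$. Its symmetric part is of order $-1$ in $\rho^\nu$ and inverts the divergence up to finite rank.

On sources for the metric and the connection, $R^*$ consists of these two divergences. We thus obtain an operator $\mathcal B$ of order $-1$ with $R^*\mathcal B=1-\Pi$, where $\Pi$ is smoothing and of rank at most $r_0$. Since $R_\ep^*$ is of first order, we have $R_\ep^*\mathcal B+\Pi=1+E_\ep$ with $E_\ep$ of order $0$ and of size $O(\ep)$. For each Sobolev index and all small $\ep$, the Neumann series inverts $1+E_\ep$ on sections supported in $B$. Put $\rho_\ep:=(1+E_\ep)^{-1}R_\ep^*f_\ep$ and $\pi_\ep f_\ep:=\Pi\rho_\ep$. The section $\rho_\ep$ is smooth because $1+E_\ep$ is elliptic, and it is negligible if $R_\ep^*f_\ep$ is. Finally, $R_\ep^*(f_\ep-\mathcal B\rho_\ep)=\pi_\ep f_\ep$.
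\end{proof}

\section{\label{sec:sandwich}Scattering off sandwich waves}
In this section only Definition \ref{defi:spectrum} is assumed.

\subsection{Light-front kinematics}
We first move to complex kinematics in which the target waves do not depend on $v$. By \emph{target data} we mean vectors $\bq_1,\bq_2\in\bbC^{d-2}$ and polynomials $E_1,E_2$ such that, for all $\omega_i\in\bbC$,
\begin{equation}
P(q_i)\,E_i(\omega_i)=0\,,\qquad q_i:=\omega_i\,\dd u+\bq_i\cdot\dd x\,.
\end{equation}
We require that $\bq_1+\bq_2\neq0$ and $(\bq_1+\bq_2)^2+m_a^2\neq0$ for all $a$. The data are \emph{generic} if $\Im\bq_1$ and $\Im\bq_2$ are linearly independent.

Put $p$ on the shell of mass $m_a$ and $p':=p+q_1+q_2$ on the shell of mass $m_b$. This determines $p_u$ and $\omega_2=-\omega_1+O(k^{-1})$ as functions of $(k,\omega_1,\bp)$. Evaluate \eqref{eqn:J} on $\psi_i=E_i(\omega_i)e^{iq_i\cdot y}$, $i=1,2$, and $\psi_3=\U_a(p)e^{ip\cdot y}$, where $\U_a$ is the $a$-th column. Define $\Amp_{ba}:=-(\U^*(p')\mathcal J)_b$.

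For $\psi_{12}$ we use the propagator belonging to a transverse null covector $n$ with $n\cdot(\bq_1+\bq_2)\neq0$. Then $\psi_{12}$ is polynomial in $\omega_1,\omega_2$. For $\psi_{13}$ and $\psi_{23}$ we use $\U L^{-1}\U^*+h$. Its denominators are $k$ and
\begin{equation}\label{eqn:denominator}
(p+q_i)^2+m_c^2=2k\omega_i+\varpi_i\,,\qquad \varpi_i:=2\,\bp\cdot\bq_i+\bq_i^2+m_c^2-m_a^2\,.
\end{equation}
Hence there is an expansion
\begin{equation}
\Amp=\sum_{j\leq j_0}k^j\,\Amp_j(\omega_1,\bp)\,,
\end{equation}
whose coefficients are polynomial in $\bp$ and $\omega_1^{\pm1}$. It converges for large $|k|$, locally uniformly in $\bp$ and $\omega_1\neq0$.

\begin{propo}\label{propo:kinematics}
If $\Amp_j=0$ for all $j\geq3$ and all generic target data, then $\mathcal A=O(s^2)$ along every Regge family.
\end{propo}
\begin{proof}
The plane spanned by $p_1,p_2$ is timelike, and its orthogonal complement is Euclidean of dimension $d-2\geq2$. The null covector $\dd v$ is orthogonal to the spacelike $p_1+p_2$. So it lies neither in the plane nor in the complement, and $p_1\cdot\dd v\neq0$. Hence there is a complex null $n$ orthogonal to $p_1,p_2$ with $n\cdot\dd v=-1$.

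Let $N$ be the complex null rotation that fixes $\dd v$ and sends $n$ to $\dd u$, and apply it to all four waves. The new target momenta have $k=0$ and $\omega_1=-\omega_2\neq0$. Their transverse parts satisfy $(\bq_1+\bq_2)^2=-t>0$. They are non-zero, since the real momenta $p_i$ are not multiples of $n$. The new target polarizations extend to polynomials $E_i$: boost them to other values of $\omega_i$ and multiply by a power of $\omega_i$.

Since $\bq_i\neq0$ and $\bq_i^2\leq0$, we have $\Im\bq_i\neq0$. So arbitrarily small real rotations of $(\bq_2,E_2)$ make the data generic. By continuity, $\Amp_j=0$ for $j\geq3$ also for the unrotated data.

As $\BB_\lambda^{-1}N\BB_\lambda\to1$, the conditions on $p_3,e_3,e_4$ in a Regge family survive the application of $N$. In particular $|k|$ is comparable to $\lambda$ and $\bp$ is bounded, where $p=p_3$ and $p'=-p_4$. The second identity in \eqref{eqn:free} and its adjoint give $e_4\cdot\mathcal J=(e_4\cdot\OO)\,\U^*\mathcal J$ and $e_3=\U\OO^*e_3$ modulo gauge. Therefore
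\[
\mathcal A=\big(e_4\cdot\OO(p')\big)\,\Amp\,\big(\OO^*(p)\,e_3\big)\,.
\]
The outer factors are annihilated by $L(p')$ and $L(p)$, so only entries with the correct masses contribute. They are bounded by boost covariance. Thus $\mathcal A=O(\lambda^2)$.
\end{proof}

\subsection{Backgrounds}
Fix generic target data with $E_i(0)=0$ and functions $\beta_1,\beta_2\in C_c^\infty(0,1)$. The fields
\begin{equation}
\Psi_i:=e^{i\bq_i\cdot x}\,E_i(-i\partial_u)\beta_i(u)
\end{equation}
solve $P\Psi_i=0$. Each is the $u$-derivative of a field supported in the strip.

\begin{lem}\label{lem:background}
For each $\zeta\in\bbC^2$ there is a formal solution whose coefficients $\Phi_n$ are independent of $v$ and supported in the strip, with $\Phi_1=\zeta_1\Psi_1+\zeta_2\Psi_2+\mathrm{c.c.}$ The coefficient $\Phi_2$ can be chosen quadratic in $(\zeta,\bar\zeta)$, with $\zeta_1\zeta_2$-coefficient given by superposing the waves $\psi_{12}$ above.
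\end{lem}
\begin{proof}
Let $\mathbf Q$ be a non-empty sum of vectors from $\{\bq_1,\bq_2,-\bar\bq_1,-\bar\bq_2\}$, repetitions allowed. By genericity $\Im\mathbf Q\neq0$. Consider the sections with components in $e^{i\mathbf Q\cdot x}\,\bbC[x]\otimes C_c^\infty(0,1)$. Choose a transverse null $n$ with $n\cdot\mathbf Q\neq0$. On these sections $n\cdot\partial$ is invertible, and $L$ acts as $-\Delta_x+m_a^2$ and is surjective. So we can use the version of \eqref{eqn:free} belonging to $n$. It shows that any cocycle $f$ of this form equals $P(\U\phi+hf)$, where $L\phi=\U^*f$.

The equation for $\Phi_n$ has the form $P\Phi_n=f_n$. By induction $f_n$ is a real finite sum of such sections, and by Noether's identity it is a cocycle. Solve for each $\mathbf Q$ and take the real part. For $n=2$, do so separately for each monomial in $(\zeta,\bar\zeta)$, with conjugate choices for conjugate monomials.
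\end{proof}

We call these formal solutions \emph{sandwich waves}. The linearization at a sandwich wave is a series $P+\ep P_1+\ep^2P_2+\cdots$, where
\[
P_1=V_3(\Phi_1,\cdot)\,,\qquad P_2=V_3(\Phi_2,\cdot)+\tfrac12V_4(\Phi_1,\Phi_1,\cdot)\,.
\]

\subsection{Probes and the second Born term}
As an operator, $L=2\partial_u\partial_v-\Delta_x+m^2$ with $m=\operatorname{diag}(m_a)$. Let $G_\pm$ be its retarded and advanced Green's operators. Given a \emph{profile} $a\in C_c^\infty(\bbR^{d-2},\bbC^r)$, define $w_0=a$ and
\begin{equation}\label{eqn:transport}
2(j+1)\,\partial_uw_{j+1}=(\Delta_x-m^2)w_j\,,\qquad w_{j+1}|_{u=0}=0\,.
\end{equation}
By Borel's lemma there is a smooth $w\sim\sum_jv^jw_j$ supported in $\{|v|\leq1,\ x\in\supp a\}$. Then $Lw$ vanishes to infinite order at $v=0$. Choose $\chi_1\in C_c^\infty(-2,-1)$ and $\chi_2\in C_c^\infty(2,3)$ of integral one, and let $\chi(u)$ be the compactly supported primitive of $\chi_1-\chi_2$. Put
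\begin{equation}
\varphi^\inn:=2\chi_1(u)\,\partial_v\big(\theta(v)w\big)\,,\qquad\varphi^\out:=2\chi_2(u)\,\partial_v\big(\theta(-v)w\big)\,.
\end{equation}
These distributions are smooth in $(u,x)$ and supported in $v\geq0$ and $v\leq0$, respectively. Since $w|_{v=0}$ does not depend on $u$, we find
\begin{equation}\label{eqn:matching}
\varphi^\inn+\varphi^\out-L\big(\chi\,\theta(v)w\big)=2\chi_2\,\partial_vw-\chi\,\theta(v)Lw\ \in\ C_c^\infty\,.
\end{equation}
In other words, the second source absorbs the singularity emitted by the first. The same computation shows that
\begin{equation}\label{eqn:inout}
\phi^\inn:=G_+\varphi^\inn=\theta(v)\,w^+\quad\text{for }u>-1\,,\qquad\phi^\out:=G_-\varphi^\out=-\theta(-v)\,w^-\quad\text{for }u<2\,,
\end{equation}
where $w^\pm$ are smooth and have the same Taylor series as $w$ at $v=0$.

Fix an integer $\ell$ so large that $\kk^\ell$ clears all the finitely many negative powers of $\kk$ that occur below, with two powers to spare. The \emph{probes} are the $Q_0$-cocycles
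\begin{equation}
\fa:=\kk^\ell\OO\varphi^\inn\,,\qquad\fb:=\kk^\ell\OO\varphi^\out\,.
\end{equation}
We allow a different profile $a'$ in $\fb$. For $X\in C_c^\infty(-4,4)$, define
\[
\psi^{(0)}:=\kk^\ell\,\U(X*\phi^\inn)\,,\qquad\psi^{(1)}:=-\Lambda_0P_1\psi^{(0)}\,,\qquad\psi^{(2)}:=-\Lambda_0\big(P_2\psi^{(0)}+P_1\psi^{(1)}\big)\,,
\]
where $\Lambda_0:=\U G_+\U^*+h$. The operator $P\Lambda_0$ is the identity on cocycles by \eqref{eqn:free}. The arguments of $\Lambda_0$ are cocycles, as one sees by expanding $R_\Phi^*P_\Phi=0$ and using that $\fa$ vanishes on the strip. Hence
\begin{equation}\label{eqn:bornseries}
(P+\ep P_1+\ep^2P_2)\big(\psi^{(0)}+\ep\psi^{(1)}+\ep^2\psi^{(2)}\big)=X*\fa+O(\ep^3)\,.
\end{equation}
The \emph{Born terms} are the distributions $\sigma_n(X):=\langle\fb,\psi^{(n)}\rangle$, $n=0,1,2$. Since $\fb=P\,\U\kk^\ell\phi^\out$, we have
\begin{equation}\label{eqn:sigma2}
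\sigma_2(X)=\big\langle\phi^\out,\kk^{2\ell}\,\T(X*\phi^\inn)\big\rangle\,,\qquad\T:=\U^*(P_1\Lambda_0P_1-P_2)\,\U\,.
\end{equation}

For $j\geq0$, let $\KK_j$ be the space of distributions of the form
\begin{equation}\label{eqn:Kj}
\sigma(X)=c\,(\kk^jX)(0)+\int_{\tau<0}\kappa(\tau)\,(\kk^jX)(\tau)\,\dd\tau\,,
\end{equation}
with $c\in\bbC$ and $\kappa$ smooth up to $\tau=0$. Integration by parts shows that $\KK_{j-1}$ is the subspace of $\KK_j$ on which the \emph{leading coefficient} $c$ vanishes.

\begin{lem}\label{lem:kernels}
\begin{enumerate}[label=(\roman*)]
\item $\sigma_0$ is of the form \eqref{eqn:Kj} with $j=2\ell$ and $c=0$.
\item Let $Z$ be $Z_1$ or $Z_1G_+Z_2$, where $Z_1,Z_2$ are differential operators in $(u,x)$ with coefficients independent of $v$ and supported in the strip. Then
\[
X\longmapsto\big\langle\phi^\out,\kk^{j+2}Z(X*\phi^\inn)\big\rangle
\]
lies in $\KK_j$. For $Z=Z_1$ its leading coefficient is $\int\bar a'Z_1a\,\dd u\,\dd x$.
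\item There is $j$ such that $\sigma_2\in\KK_j$ for all profiles. For any such $j$, the leading coefficient is $\int\bar a'\,\mathsf Da\,\dd x$, where $\mathsf D$ is a differential operator with smooth coefficients.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The matrix $\OO^*\U$ is boost invariant, hence polynomial in $kp_u$ and $\bp$. So it acts on $\phi^\inn$, for $u>-1$, as a differential operator in $x$. By \eqref{eqn:inout}, pairing the result, translated by $\tau$, with $\varphi^\out$ gives $\theta(-\tau)$ times a smooth function.

(ii) We first check that $G_+Z_2\phi^\inn$ is again $\theta(v)$ times a smooth function. Solve the inhomogeneous version of \eqref{eqn:transport} for a series in $v$ without constant term, and sum it by Borel's lemma. After multiplication by $\theta(v)$, the error is smooth and supported in $\{u\geq0,\ v\geq0\}$. It is removed by $G_+$ without changing the Taylor series at $v=0$.

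Thus in both cases $Z\phi^\inn=\theta(v)w'$ with $w'$ smooth, and
\[
\langle\phi^\out,T_\tau Z\phi^\inn\rangle=-\theta(-\tau)\int_\tau^0\dd v\int\overline{w^-(u,v,x)}\,w'(u,v-\tau,x)\,\dd u\,\dd x\,.
\]
The integration is over a compact set. The result is $\theta(-\tau)$ times a smooth function that vanishes at $0$. For $Z=Z_1$ its derivative there is $\int\bar a'Z_1a$. Two integrations by parts give the claim.

(iii) The operator $\T$ is a finite sum of powers of $\kk$ times operators as in (ii). The Taylor coefficients at $v=0$ of $w^-$ and $w'$ arise from $a'$ and $a$ by differential operators in $x$ and integrations in $u$. So every Taylor coefficient of the kernels in (ii) has the stated form, and the leading coefficient is a linear combination of them.
\end{proof}

\begin{propo}\label{propo:born}
Suppose that $\Amp_j\neq0$ for some $j\geq3$ and some generic target data. Then there are a sandwich wave and profiles $a,a'$ for which $\sigma_2\notin\KK_{2\ell}$.
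\end{propo}
\begin{proof}
Let $J\geq3$ be the largest index with $\Amp_J\neq0$. Replace $E_i$ by $\omega_i^NE_i$, where $N\geq1$ will be taken large. This multiplies $\Amp_J$ by $(-\omega_1^2)^N$. Since $\sigma_2$ is quadratic in $(\zeta,\bar\zeta)$, it suffices to show that its $\zeta_1\zeta_2$-coefficient is not in $\KK_{2\ell}$. The corresponding coefficient of $\T$ is
\begin{equation}\label{eqn:T12}
\T_{\mathrm{loc}}+W_1G_+W_2+W_2G_+W_1\,,\qquad W_i:=\U^*V_3(\Psi_i,\cdot)\,\U\,,
\end{equation}
where $\T_{\mathrm{loc}}$ contains no $G_+$. Operators linear in $\beta_i$ have symbols that are polynomial in $\omega_i$, obtained by replacing $\beta_i$ with $e^{i\omega_iu}$. By \eqref{eqn:J}, the symbol of \eqref{eqn:T12}, with $L^{-1}$ in place of $G_+$ and with $p,p'$ on shell, is $\Amp$. We work entry by entry.

The on-shell symbol of $W_i$ is divisible by $\omega_i^N$. With the notation of \eqref{eqn:denominator}, the symbol
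\[
Z_i:=W_i\sum_{l=0}^{N-1}\frac{(-\varpi_i)^l}{(2k\omega_i)^{l+1}}
\]
is therefore polynomial in $\omega_i$. It defines an operator supported in the strip. Division by $L(p)$ with respect to $p_u$ gives
\[
W_i=LZ_i+Z_i'L+W_i'\,,
\]
where $Z_i'$ and $W_i'$ are also supported in the strip and $W_i'$ has the symbol $W_i\,(-\varpi_i/2k\omega_i)^N$. The degree of $W_i'$ in $\kk$ tends to $-\infty$ with $N$. Because $L\phi^\inn=0$ on the strip,
\[
G_+W_i\phi^\inn=Z_i\phi^\inn+G_+W_i'\phi^\inn\,.
\]
For large $N$, the terms containing $W_i'$ have degree at most $2$ in $\kk$. They contribute to $\KK_{2\ell}$ by Lemma \ref{lem:kernels}.

What remains is $\T_{\mathrm{loc}}+W_1Z_2+W_2Z_1$. For large $N$ its on-shell symbol is $\Amp+O(k^2)$. Divide the symbol by $L(p)$ with respect to $p_u$, and by $L(p')$ with respect to $\omega_2$. The multiples of $L$ do not contribute to \eqref{eqn:sigma2}, since $L\phi^\inn=L\phi^\out=0$ on the strip. The remainder is the on-shell symbol, which equals $k^J\Amp_J(\omega_1,\bp)$ plus terms of lower degree. By Lemma \ref{lem:kernels}, we obtain an element of $\KK_{2\ell+J-2}$ with leading coefficient
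\[
\int\bar a'\,e^{i(\bq_1+\bq_2)\cdot x}\,\beta_2(u)\,\Amp_J(-i\partial_u,-i\partial_x)\big(\beta_1(u)\,a(x)\big)\,\dd u\,\dd x\,.
\]
This is non-zero for suitable $\beta_1,\beta_2,a,a'$, and $2\ell+J-2>2\ell$.
\end{proof}

\section{\label{sec:bound}The Regge bound}

\subsection{The exact kernel}
We now assume that the theory is consistent. Fix a sandwich wave and a finite-dimensional space $\mathsf V$ of profiles. Choose $w$ linearly in $a\in\mathsf V$, and put $a'=a$. Take a ball $B$ that contains the supports of $T_\tau\fa$ and $T_\tau\fb$ for $|\tau|\leq10$. Take a lens $M$ that contains all these translates of $\hat J^+(B)\cap\hat J^-(B)$. Let $\Phi_\ep$ and $\Lambda_\ep$ be as in Definition \ref{defi:consistent}. The \emph{exact kernel} is the distribution
\begin{equation}
\sigma_\ep(X):=\langle\fb,\Lambda_\ep(X*\fa)\rangle\,,\qquad X\in C_c^\infty(-4,4)\,.
\end{equation}
All estimates below are uniform for $a$ in bounded subsets of $\mathsf V$.

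\begin{propo}\label{propo:exact}
There are constants $\nu,\gamma,C$ such that the following hold for small $\ep$.
\begin{enumerate}[label=(\roman*)]
\item $\big|(\sigma_\ep-\sigma_0-\ep\sigma_1-\ep^2\sigma_2)(X)\big|\leq C|\ep|^3\|X\|_{C^\nu}$.
\item $\sigma_\ep$ is supported in $\tau\leq(\gamma-1)\ep^2$.
\item Let $\varphi$ be a moderate family of functions supported in $[-1,1]$, such that $\widehat\varphi$ is negligible on $|k|\leq|\ep|^{-\alpha}$ for some $\alpha>0$. Put $z:=\varphi*(\fa+T_{-\gamma\ep^2}\fb)$. Then $R_\ep^*z\approx0$ and
\begin{equation}
\NN_\ep(z)\approx\Im\Big[\sigma_\ep\big(T_{\gamma\ep^2}(\widetilde\varphi*\varphi)\big)-\sigma_0(\widetilde\varphi*\varphi)\Big]\,.
\end{equation}
\end{enumerate}
\end{propo}
\begin{proof}
By (C1), the coefficients of $Q_\ep-Q_0$ are negligible outside the strip, and the $v$-derivatives of the coefficients of $Q_\ep$ are negligible everywhere. In particular, $R_\ep^*$ maps translates of $\fa$ and $\fb$ to distributions of fixed order and negligible size.

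(i) Apply Lemma \ref{lem:unique} with $f=\fb$, $f'=X*\fa$ and $\psi=\psi^{(0)}+\ep\psi^{(1)}+\ep^2\psi^{(2)}$. Use \eqref{eqn:bornseries} and the equicontinuity of $\Lambda_\ep$.

(ii) We have $g_\ep^{-1}=\eta^{-1}-\ep\dot g+O(\ep^2)$, where $\dot g$ is a constant coefficient differential operator applied to $\Phi_1$. Hence $\dot g(\dd v,\dd v)=-2\partial_u\vartheta$ for a function $\vartheta(u,x)$ supported in the strip. For $\Theta:=v+\ep\vartheta+C_1\ep^2u$, the terms linear in $\ep$ cancel in
\[
g_\ep^{-1}(\dd\Theta,\dd\Theta)=-2C_1\ep^2+O(\ep^2)+O(C_1|\ep|^3)\,.
\]
The middle term is bounded independently of $C_1$. So, for large $C_1$ and small $\ep$, the function $\Theta$ increases along future directed causal curves in $M$. Now $\Theta\leq3C_1\ep^2$ on $\supp\fb$, and $\Theta\geq\tau-2C_1\ep^2$ on $\supp T_\tau\fa$. The claim follows with $\gamma=5C_1+1$.

(iii) Write $z=f^\inn+f^\out$ for the two summands. They are moderate $Q_0$-cocycles, supported in $u\leq-1$ and $u\geq2$. Thus $R_\ep^*z\approx0$. For small $\ep$, the coordinate $u$ decreases by less than $1/4$ along any future directed $g_\ep$-causal curve in $M$. In particular $\langle f^\inn,\Lambda_\ep f^\out\rangle=0$.

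For the two diagonal terms, apply Lemma \ref{lem:unique} with $\psi$ the free retarded solution. For $f^\out$ the error $(P-P_\ep)\psi$ is negligible. For $f^\inn$ it is negligible in $u\leq0$, and the rest of it cannot influence $\supp f^\inn$. So both diagonal terms have their free values up to negligible errors. The free values do not depend on the translation $T_{-\gamma\ep^2}$.

For the remaining term, apply Lemma \ref{lem:unique} with $f=T_\tau\fb$, $f'=f^\inn$ and $\psi=T_\tau\Lambda_\ep T_{-\tau}f^\inn$, cut off outside a neighborhood of $\hat J^+(B)\cap\hat J^-(B)$. As $P_\ep$ commutes with $T_\tau$ up to negligible terms, $f'-P_\ep\psi$ is negligible in the causal past of $\supp f$. Thus
\[
\langle T_\tau\fb,\Lambda_\ep f^\inn\rangle\approx\sigma_\ep(T_{-\tau}\varphi)\,,
\]
uniformly in $|\tau|\leq2$. Integrating against $\bar\varphi$ gives $\langle f^\out,\Lambda_\ep f^\inn\rangle\approx\sigma_\ep(T_{\gamma\ep^2}(\widetilde\varphi*\varphi))$.

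It remains to show that the two free diagonal terms and $\sigma_0(\widetilde\varphi*\varphi)$ have a sum with negligible imaginary part. This sum is the pairing of $z_0:=\varphi*(\fa+\fb)$ with its free retarded solution. The convolution of $\varphi$ with a fixed test function is negligible. So \eqref{eqn:matching} gives $z_0=P\,\U\varrho'+\OO\varrho''$, where $\varrho'$ is moderate, $\varrho''$ is negligible and both have compact support. The retarded solution is $\U\varrho'+\U G_+\varrho''$. Up to negligible terms the pairing is $\langle P\,\U\varrho',\U\varrho'\rangle$, which is real.
\end{proof}

\subsection{A sum rule and the proof of the theorem}
Call a real smooth function $b(k)$ a \emph{weight} if it vanishes near $0$ and equals a polynomial in $k^{-1}$ for large $|k|$. For weights $b,b'$, define $X$ by $\widehat X=k^{-2\ell-1}bb'$. The function $X$ is smooth up to $0$ from either side and decays rapidly with all derivatives. For $j>2\ell$ we put
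\begin{equation}
\mu_j(b,b'):=\lim_{\tau\to0^-}(\kk^jX)(\tau)\,.
\end{equation}

\begin{lem}\label{lem:weight}
For $j>2\ell$ and $c_0\in\bbC\setminus\{0\}$, there is a weight $b$ with $\Im\big(c_0\,\mu_j(b,b)\big)<0$.
\end{lem}
\begin{proof}
Otherwise the real symmetric form $I:=\Im(c_0\mu_j)$ is positive semi-definite. Choose an even weight $b_1$ with $0\leq b_1\leq1$, such that $b_1=0$ on $|k|\leq1$, $b_1=1$ on $|k|\geq2$ and $(1-b_1^2)^{1/2}$ is smooth. Let $b_2(k):=b_1(k/2)$. Then $b_1^2-b_2^2=b_1^2(1-b_2^2)$ is the square of a weight. By scaling,
\[
I(b_1,b_1)\geq I(b_2,b_2)=2^{j-2\ell}I(b_1,b_1)\,.
\]
Hence $I(b_1,b_1)=0$. By the Cauchy-Schwarz inequality, $I(b_1,b)=0$ for every weight $b$.

If $b\geq0$ is a bump function supported in $k>2$, then $\mu_j(b_1,b)>0$, so $\Im c_0=0$. If $b=k^{2\ell-j}b_2$, then $\kk^jX$ has Fourier transform $b_2/k$. This gives $\mu_j(b_1,b)=i/2$, so $\Re c_0=0$. This is a contradiction.
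\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Propositions \ref{propo:kinematics} and \ref{propo:born}, it suffices to show that $\sigma_2\in\KK_{2\ell}$ for every sandwich wave and all profiles. Suppose that this fails for some sandwich wave. Let $j>2\ell$ be minimal such that $\sigma_2\in\KK_j$ for all profiles. We derive a contradiction in four steps.

\paragraph{Profiles:}
By Lemma \ref{lem:kernels}~(iii), the leading coefficient is $c(a',a)=\int\bar a'\mathsf Da\,\dd x$ with $\mathsf D\neq0$. Take infinitely many disjoint balls, on none of which $\mathsf D$ vanishes identically. By polarization, each supports a profile $a_i$ with $|c(a_i,a_i)|=1$. After passing to a subsequence, $c(a_i,a_i)$ converges to some $c_0$ of modulus one. Choose $b$ as in Lemma \ref{lem:weight}, and write $\mu:=\mu_j(b,b)$.

Let $\mathsf V$ be spanned by $4r_0+1$ sufficiently late members of the sequence, and declare them orthonormal. Since $c(a_i,a_{i'})=0$ for $i\neq i'$, there is $c_1>0$ with
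\begin{equation}\label{eqn:negative}
\Im\big(c(a,a)\,\mu\big)\leq-c_1\qquad\text{for all unit vectors }a\in\mathsf V\,.
\end{equation}
We use Proposition \ref{propo:exact} for this $\mathsf V$.

\paragraph{Wave packets:}
Put $\delta:=|\ep|^3$ and $\lambda:=|\ep|^{-\alpha}$, where $\alpha\in(0,1]$ will be fixed at the end. Let $\varrho\in C_c^\infty(-1,1)$ be real and even, with integral one, and let $\varrho_\delta(\tau):=\delta^{-1}\varrho(\tau/\delta)$. Define $\varphi_\pm$ by
\begin{equation}
\widehat\varphi_\pm(k):=\theta(\pm k)\,|k|^{-\ell-1/2}\,b(k/\lambda)\,\widehat\varrho(\delta k)\,.
\end{equation}
With $\widehat X=k^{-2\ell-1}b^2$ and $X_\lambda(\tau):=\lambda^{-2\ell}X(\lambda\tau)$, we have
\begin{equation}
X_\ep:=\widetilde\varphi_+*\varphi_+-\widetilde\varphi_-*\varphi_-=\varrho_\delta*\varrho_\delta*X_\lambda\,.
\end{equation}
Let $Y$ be a Schwartz function that agrees with $X$ on $\tau\leq0$, and put $Y_\lambda(\tau):=\lambda^{-2\ell}Y(\lambda\tau)$.

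The families $\varphi_\pm$ are moderate. Their Fourier transforms satisfy uniform symbol estimates and vanish for $|k|$ below a constant times $\lambda$. So $\varphi_\pm$ are negligible in all Schwartz seminorms on $|\tau|\geq1/2$, and so are $X_\ep$ and $Y_\lambda$. We tacitly cut all these functions off to $[-1,1]$, which causes only negligible errors.

\paragraph{The inequality:}
Let $z_\pm:=\varphi_\pm*(\fa+T_{-\gamma\ep^2}\fb)$. These sections depend linearly on $a\in\mathsf V$ and are unchanged under $\ep\mapsto-\ep$. For each $|\ep|$, choose a unit vector $a$ that solves the $4r_0$ linear equations
\[
\pi_\ep z_+=\pi_\ep z_-=\pi_{-\ep}z_+=\pi_{-\ep}z_-=0\,.
\]
By Lemma \ref{lem:repair}, $z_\pm$ differ negligibly from exact cocycles, for both signs of $\ep$.

The Fourier transforms of $\fa$ and $\fb$ are polynomially bounded in $k$ and decay rapidly in $(p_u,\bp)$. Moreover, $-\dd v$ is an interior point of $\Gamma$. Hence (C3) applies to the corrected $z_+$ and to the complex conjugate of the corrected $z_-$. As $\Lambda_\ep$ is real, $\NN_\ep(\bar f)=-\NN_\ep(f)$. Thus $\NN_\ep(z_+)-\NN_\ep(z_-)$ is bounded below by a negligible quantity. By Proposition \ref{propo:exact}~(iii),
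\begin{equation}\label{eqn:inequality}
\Im\big[\sigma_\ep(T_{\gamma\ep^2}X_\ep)-\sigma_0(X_\ep)\big]\geq-|\ep|^3
\end{equation}
for all small $\ep$ of either sign.

\paragraph{Evaluation:}
By Proposition \ref{propo:exact}~(ii), the first term in \eqref{eqn:inequality} depends only on $X_\ep$ near $\tau\leq-\ep^2$. Since $2\delta<\ep^2$, we may replace $X_\ep$ there by $\varrho_\delta*\varrho_\delta*Y_\lambda$. This is the step that uses causality. The new test function has derivatives bounded by powers of $\lambda$, uniformly in $\delta$. So Proposition \ref{propo:exact}~(i) and Taylor's formula give
\[
\sigma_\ep(T_{\gamma\ep^2}X_\ep)=\sigma_0(Y_\lambda)+\ep\,\sigma_1(Y_\lambda)+\ep^2\big(\sigma_2(Y_\lambda)-\gamma\,\sigma_0(Y_\lambda')\big)+O(|\ep|^3\lambda^{\nu'})\,,
\]
with an exponent $\nu'\geq1$ that does not depend on $\alpha$.

The function $\kk^{2\ell}X$ is bounded and is Lipschitz on $\tau<0$. Hence Lemma \ref{lem:kernels}~(i) yields
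\[
\sigma_0(X_\ep)=\sigma_0(Y_\lambda)+O(\delta\lambda)\,,\qquad\sigma_0(Y_\lambda')=O(1)\,.
\]
From \eqref{eqn:Kj} we get
\[
\sigma_2(Y_\lambda)=\lambda^{j-2\ell}\big(c(a,a)\,\mu+O(\lambda^{-1})\big)\,.
\]
Now fix $\alpha=1/\nu'$, so that all remainders are $O(\ep^2)$. Add the inequalities \eqref{eqn:inequality} for $\ep$ and $-\ep$. The terms containing $\sigma_1$ cancel. After dividing by $2\ep^2$ and using \eqref{eqn:negative}, we find
\[
\lambda^{j-2\ell}\big(-c_1+O(\lambda^{-1})\big)\geq-C'
\]
for a constant $C'$. Since $j>2\ell$ and $\lambda\to\infty$, this is impossible.
\end{proof}

\subsection{The four-graviton amplitude}
The classification in \cite{CRG} contains the following algebraic result. For $4\leq d\leq6$, every non-zero local four-graviton amplitude that is polynomial in the momenta grows faster than $s^2$ in the Regge limit, for some choice of polarizations. Einstein's amplitude, on the other hand, is $O(s^2)$. Theorem \ref{th:main} turns this into a statement about field equations.

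\begin{cor}
Let $4\leq d\leq6$, and consider a consistent theory of gravity with an ordinary particle spectrum. If its four-graviton amplitude differs from Einstein's by a polynomial, then it equals Einstein's. In particular, suppose that the Einstein-Hilbert action is corrected by terms of order at least four in the curvature and its derivatives. Then the resulting theory can be consistent only if these terms do not contribute to four-graviton scattering.
\end{cor}
\begin{proof}
By Theorem \ref{th:main} the polynomial is $O(s^2)$, so it vanishes. Corrections of order at least four leave $P$ and $V_3$ unchanged, and hence change the amplitude by a polynomial.
\end{proof}

\end{document}
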